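# Toric Kähler–Ricci shrinkers from one Pogorelov inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins, Huang, Tong and Xu proved that every smooth toric Fano fibration carries a complete shrinking gradient Kähler–Ricci soliton. We give a short proof that needs no approximation by compact solitons and no induction on faces. One maximum-principle inequality is applied twice, first to the moment-measure potential and then to its Legendre transform.

## 1. Introduction

### Statement

Let
$$P=\{y\in\mathbb R^n:\ \ell_j(y):=1+\nu_j\cdot y\ge0,\ \ 1\le j\le d\}$$
be an irredundantly presented polyhedron containing no line. As in [CHTX], we assume that $P$ is *simple*: exactly $n$ facets meet at each vertex. Write $P^\circ$ for its interior and $\Gamma$ for its recession cone, so that $P=Q+\Gamma$ with $Q$ compact.

A toric Fano fibration $X\to Y$ with $X$ a manifold or an orbifold is given by such a $P$ with primitive $\nu_j\in\mathbb Z^n$. Here $X$ is the toric variety of $P$, and $\gamma:=\dim_{\mathbb C}Y=\dim\Gamma$. The variety $X$ is smooth when the normals at each vertex form a lattice basis.

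Reeb vectors are the $\zeta$ that are positive on $\Gamma\setminus\{0\}$. On this open cone the weighted volume $\int_Pe^{-\zeta\cdot y}dy$ is strictly convex, and it tends to infinity at the boundary and at infinity. Its minimizer $\xi$ satisfies, for some $a,b>0$,
$$\int_P y\,e^{-\xi\cdot y}\,dy=0,\qquad \xi\cdot y\ge 2a|y|-b\quad\text{on }P. \tag{1}$$

We prove the main theorem of [CHTX], together with its analytic form (Theorems 1.2, 8.2 and 2.16 there).

**Theorem 1.** *Let $X\to Y$ be a toric Fano fibration, with $X$ a manifold or an orbifold, and let $\xi$ be the volume-minimizing Reeb vector. Then $X$ has a complete torus-invariant Kähler metric $\omega$ and a smooth function $f$ with*
$$\operatorname{Ric}(\omega)+\sqrt{-1}\,\partial\bar\partial f=\omega,\qquad J\nabla f=\xi .$$
*Moreover $\operatorname{Vol}B(o,r)\asymp r^{2\gamma}=r^{\dim_{\mathbb R}Y}$ as $r\to\infty$, for every $o\in X$. If $X$ is smooth, then $\operatorname{Vol}B(o,r)=c\,r^{2\gamma}+O(r^{2\gamma-1})$ with an explicit $c>0$.*

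**Theorem 2.** *For every $P$ as above, rational or not, there is a smooth convex function $u$ on $P^\circ$, unique up to adding a linear function, with*
$$\log\det D^2u=y\cdot\nabla u-u-\xi\cdot y,\qquad \nabla u(P^\circ)=\mathbb R^n. \tag{2}$$
*It satisfies Guillemin's boundary conditions: $u-\sum_j\ell_j\log\ell_j$ extends smoothly to a neighbourhood of $P$, and $u$ is smooth with positive definite Hessian on the relative interior of each face.*

### Previous work

For bounded $P$ these results are due to X.-J. Wang and Zhu [WZ], Shi and Zhu [SZ] and Legendre [L]; see also Berman and Berndtsson [BB]. Noncompact examples were found in [FIK] and [BCCD]. A weak solution of (2) always exists, by the moment-measure theorem of Cordero-Erausquin and Klartag [CK]. The difficulty, as [CHTX] explains, is boundary regularity and completeness.

The proof in [CHTX] has four stages:

1. Truncate $P$ and apply Legendre's theorem to the truncations.
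2. Show that the resulting vector fields and potentials converge to those of the weak solution.
3. Localize sections and prove three uniform second-order estimates, the last by induction on the codimension of faces.
4. At each step of that induction, prove uniform higher-order estimates in charts that depend on the solution.

F. Wang and Zhu [FWZ] give a different proof for the subclass of "parabolic" polyhedra. It also passes through solitons on compact spaces. I know of no other proof.

### What is new

We work directly with the weak solution $\varphi=u^*$ and prove two estimates:
$$\varphi_{\nu\nu}\le1+\varphi_\nu\quad\text{whenever }1+\nu\cdot y\ge0\text{ on }P, \tag{A}$$
$$e^{u_p}u_{pp}\le C\quad\text{locally on $P$, in the coordinates of a vertex.} \tag{B}$$
Estimate (B) gives smoothness on $X$, and (A) gives completeness.

Estimate (A) is sharp: equality holds for the Gaussian soliton $\varphi=e^x-x$ with $\nu=1$. The sharp constant makes each $\log\ell_j$ a subsolution of the linearized equation, up to a constant. These logarithms then cut off all faces at once in the proof of (B). No boundary smoothness is needed in advance, so the approximation and the induction both disappear. The compact case is reproved rather than used.

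Several ingredients are borrowed. For the compact approximations, [CHTX] proves (B) and the bound $\varphi_{\xi\xi}\le C(C+\varphi_\xi)$. Our test functions are modelled on theirs, and we follow them in passing to complex charts and in using [CZ]. The cancellation in Lemma 4 is Pogorelov's [P]. For bounded $P$, a Hessian bound for $\varphi$ was proved by Klartag [K].

### Results used

Besides textbook convex analysis and linear elliptic theory, the existence proof uses three general theorems. The proof in [CHTX] relies on all three as well.

**(MM) Moment measures** [CK, Theorem 2 and Lemma 3]. Let $\mu$ be a finite measure on $\mathbb R^n$ with barycentre $0$, not supported in a hyperplane. Then $\mu=(\nabla\varphi)_\#(e^{-\varphi}dx)$ for an essentially continuous convex $\varphi:\mathbb R^n\to(-\infty,\infty]$, unique up to translation. Finite convex functions are essentially continuous. An essentially continuous function is continuous, with values in $(-\infty,\infty]$, on almost every line in any given direction.

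**(IR) Interior regularity** [C]; see [F, Chapter 4]. Let a convex function be constant on the boundary of a bounded convex domain. Suppose its Monge–Ampère measure has a density between two positive constants. Then it is strictly convex and $C^{1,\alpha}_{\rm loc}$ inside. If the density is locally Hölder, the function is $C^{2,\alpha}_{\rm loc}$.

**(EK) Evans–Krylov–Caffarelli** [CC, Theorems 6.6 and 8.1]. If $\mathcal F$ is concave and uniformly elliptic and $k$ is Hölder, then viscosity solutions of $\mathcal F(D^2\Psi)=k$ are $C^{2,\alpha}_{\rm loc}$ for some $\alpha>0$. This applies to almost-everywhere solutions in $W^{2,q}_{\rm loc}$ with $q$ larger than the dimension, since these are viscosity solutions [Li].

Subscripts on $\varphi,\psi,\Psi,u,w,h,F$ denote derivatives. Constants $c,C>0$ may change from line to line.

## 2. The interior solution

**Lemma 3.** *There is a smooth convex $\varphi$ on $\mathbb R^n$, tending to $+\infty$ at infinity, such that*
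$$\log\det D^2\varphi=\varphi_\xi-\varphi \tag{3}$$
*and $\nabla\varphi:\mathbb R^n\to P^\circ$ is a diffeomorphism. Its Legendre transform $u$ solves (2) and extends continuously to $P$.*

*Proof.* Apply (MM) to $\mu=e^{-\xi\cdot y}\mathbf 1_P\,dy$. Since $\varphi$ is convex and $0<\int e^{-\varphi}<\infty$, we have $\varphi\ge c|x|-C$.

*Finiteness.* By (1), $\int e^{a|\nabla\varphi|-\varphi}dx=\int e^{a|y|}d\mu<\infty$. Suppose $\{\varphi<\infty\}\ne\mathbb R^n$, so that this convex set lies in a half-space. By (MM) and Fubini's theorem, there is a line on which the restriction $k(s)$ of $\varphi$ tends to $+\infty$ as $s\uparrow s_1<\infty$, while $e^{ak'-k}$ is integrable up to $s_1$. But
$$a\,(e^{-s/a}k)'=e^{-s/a}(ak'-k)\le e^{-s/a}e^{ak'-k},$$
so $k$ is bounded above near $s_1$. This contradiction shows that $\varphi$ is finite.

*Smoothness.* Since $P$ is closed and convex, it contains every subgradient of $\varphi$. The vectors that are subgradients at two distinct points form a null set. Hence, for compact $E$, the set $(\nabla\varphi)^{-1}(\partial\varphi(E))$ agrees with $E$ up to a null set, and
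$$|\partial\varphi(E)|=\int_{\partial\varphi(E)}e^{\xi\cdot y}d\mu=\int_Ee^{\varphi_\xi-\varphi}dx .$$
Apply (IR) on the bounded sets $\{\varphi<t\}$. It gives $C^{1,\alpha}_{\rm loc}$ and then $C^{2,\alpha}_{\rm loc}$ regularity. Schauder theory gives smoothness, and (3) holds.

Thus $\nabla\varphi$ is a diffeomorphism onto the interior of $\{\varphi^*<\infty\}$. This open convex subset of $P$ has full measure, so it equals $P^\circ$. Legendre duality turns (3) into (2).

*Continuity.* As in [BB], $\int|\nabla u|^q\,d\mu=\int|x|^qe^{-\varphi}dx<\infty$ for $q>n$. Apply Morrey's inequality on the convex sets $P^\circ\cap\{|y|<R\}$. ∎

From now on $y=\nabla\varphi(x)$ and $x=\nabla u(y)$, so $(u^{ij})=(\varphi_{ij})$.

## 3. Pogorelov's inequality

**Lemma 4.** *Let $w$ be smooth with $D^2w>0$, and let $\tau\neq0$ be a vector. Let $L$ be the sum of $w^{ij}\partial_i\partial_j$ and a vector field, and suppose that*
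$$Lw_{\tau\tau}=w^{ik}w^{jl}w_{ij\tau}w_{kl\tau}+\kappa\,w_{\tau\tau}. \tag{4}$$
*Let $h$ and $\Phi$ be smooth. At a positive local maximum of $G=h\,w_{\tau\tau}\,e^{\Phi(w_\tau)}$,*
$$\Phi''w_{\tau\tau}+\Phi'\,Lw_\tau+\kappa+\frac{Lh}{h}\ \le\ \frac{h_\tau^2}{h^2w_{\tau\tau}}. \tag{5}$$

*Proof.* Choose linear coordinates in which $\tau$ is the first basis vector and $D^2w$ is diagonal at the maximum point. For $i\ge2$ we have $w_{1i}=0$ there, so $\partial_i\log G=0$ reads $w_{11i}/w_{11}=-h_i/h$. By (4),
$$L\log w_{11}=\kappa+\sum_{i,j}\frac{w_{1ij}^2}{w_{11}w_{ii}w_{jj}}-\sum_i\frac{w_{11i}^2}{w_{11}^2w_{ii}}\ \ge\ \kappa+\sum_{j\ge2}\frac{h_j^2}{h^2w_{jj}} .$$
Indeed, the terms with $j=1$ cancel the negative sum, and we kept those with $i=1$, $j\geq2$. Also
$$L\log h=\frac{Lh}h-\sum_j\frac{h_j^2}{h^2w_{jj}},\qquad L\,\Phi(w_1)=\Phi'Lw_1+\Phi''w_{11}.$$
Add the three formulas and use $L\log G\le0$. ∎

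## 4. First application: the sharp bound

**Proposition 5.** *If $1+\nu\cdot y\ge0$ on $P$, then $\varphi_{\nu\nu}\le1+\varphi_\nu$ on $\mathbb R^n$.*

*Proof.* Assume $\nu\ne0$. Put $\ell=1+\varphi_\nu>0$ and $L=\varphi^{ij}\partial_i\partial_j-\partial_\xi$. Differentiating (3) once gives $L\varphi_\nu=-\varphi_\nu$. Differentiating again gives (4) with $w=\varphi$, $\tau=\nu$ and $\kappa=-1$.

For large $t$, take
$$h=t-\varphi,\qquad \Phi(s)=-\log(1+s).$$
Then $G=h\varphi_{\nu\nu}/\ell$ attains a positive maximum $M$ in the interior of the compact set $\{\varphi\le t\}$. Since $Lh=\varphi_\xi-n$ and $h_\nu=1-\ell$, inequality (5) becomes
$$\frac{\varphi_{\nu\nu}}{\ell^2}-\frac1\ell+\frac{\varphi_\xi-n}{h}\le\frac{(\ell-1)^2}{h^2\varphi_{\nu\nu}} .$$
Multiplying by $h\ell$ gives
$$M\le h+\ell\,(n-\varphi_\xi)+\frac{(\ell-1)^2}{M}.$$
By (1), $n-\varphi_\xi\le C-2c\ell$ with $c,C$ independent of $t$. So either $M\le1/c$, or
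$$M\le t-\min\varphi+C\ell-2c\ell^2+c(\ell-1)^2 .$$
In both cases $M\le t+C'$ with $C'$ independent of $t$. At any fixed point, therefore, $(t-\varphi)\varphi_{\nu\nu}/\ell\le t+C'$ for all large $t$. Divide by $t$ and let $t\to\infty$. ∎

For any vector $\tau$, Cauchy–Schwarz now gives $(\nu_j\cdot\tau)^2\le\varphi_{\nu_j\nu_j}u_{\tau\tau}\le\ell_j\,u_{\tau\tau}$. In other words,
$$u-\ell_j\log\ell_j\ \text{ is convex on }P\text{ for each }j. \tag{6}$$

## 5. Second application: the bound at the boundary

Fix a vertex $v$, and number the facets through it $1,\dots,n$. Choose dual linear coordinates $x,y$ such that $\ell_i=1+y_i$ for $i\le n$. After adding a constant to $\varphi$, equations (2) and (3) still hold. Put
$$P_v=\{y\in P:\ \ell_j(y)>0\text{ for all }j>n\},\qquad \psi=\varphi-v\cdot x=\varphi+x_1+\dots+x_n .$$
Thus $\psi_i=\ell_i>0$. The relatively open sets $P_v$ cover $P$, because every face contains a vertex.

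**Lemma 6.**

(a) *If $K\subset P_v$ is compact, then $e^{u_i}\le C\ell_i$ on $K\cap P^\circ$ for $i\le n$.*

(b) *On each set $S_m=\{x:\max_i x_i\le m\}$, the function $\psi$ is bounded and $\nabla\varphi$ takes values in a compact subset of $P_v$.*

*Proof.* (a) Choose $\delta>0$ with $K+\delta\mathbf e_i\subset P$. The function $w=u-\ell_i\log\ell_i$ is continuous on $P$ and convex by (6). Hence
$$u_i-\log\ell_i-1=w_i(y)\le\frac{w(y+\delta\mathbf e_i)-w(y)}{\delta}\le C .$$

(b) We have $\psi\ge-u(v)$, and $\psi$ increases in each variable. So $\psi$ is bounded on every $S_m$. By convexity $0<\ell_i\le\psi(x+\mathbf e_i)-\psi(x)$, so $y$ is bounded on $S_m$.

For $j>n$, put $w=u-\ell_j\log\ell_j$. By (6),
$$w(v)\ge w(y)+\nabla w(y)\cdot(v-y)=-\psi(x)-\ell_j(v)\log\ell_j(y)-\ell_j(v)+\ell_j(y).$$
Since $\ell_j(v)>0$, this gives $\ell_j(y)\ge c$ on $S_m$. ∎

**Proposition 7.** *If $K\subset P_v$ is compact and $1\le p\le n$, then $e^{u_p}u_{pp}\le C$ on $K\cap P^\circ$.*

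*Proof.* Let $L=u^{ij}\partial_i\partial_j-y\cdot\nabla$. Differentiating (2) once gives $Lu_p=-\xi_p$. Differentiating again gives (4) with $w=u$, $\tau=\mathbf e_p$ and $\kappa=1$.

Proposition 5 says that $u^{ii}\le\ell_i$. Thus the coefficients of $L$ are bounded on bounded sets, and
$$L\log\ell_i=-\frac{u^{ii}}{\ell_i^2}+\frac1{\ell_i}-1\ \ge\ -1\qquad(i\le n). \tag{7}$$
This is where the sharp constant is needed.

*The cutoff.* Choose a smooth $\eta:\mathbb R^n\to[0,1]$ that equals $1$ on $K$ and has compact support in $\{\ell_j>0\text{ for all }j>n\}$. Then $K'=P\cap\operatorname{supp}\eta$ is a compact subset of $P_v$. Fix $R\ge1$ larger than $\ell_1,\dots,\ell_n$ on $K'$. For $0<\varepsilon<1$, take
$$h=\eta+\varepsilon\sum_{i\le n}\log\frac{\ell_i}{R},\qquad \Phi(s)=s+e^s+e^{\varepsilon s}.$$
All constants below are independent of $\varepsilon$.

On the set $D=\{y\in K'\cap P^\circ:h\ge0\}$ we have
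$$\eta>0,\qquad h\le1,\qquad \ell_i^{\,\varepsilon}\ge e^{-1}\ \ (i\le n),\qquad Lh\ge-C,$$
the last by (7). In particular $D$ is a compact subset of $P^\circ$, and its points with $h>0$ are interior points.

Write $\rho=e^{u_p}$. Lemma 6(a) gives $\rho\le C\ell_p\le C$ on $D$. Evaluating $\Phi$ at $u_p$, we get
$$\rho\le e^{\Phi}\le C\rho,\qquad 0<\Phi'\le C,\qquad \Phi''=\rho+\varepsilon^2\rho^{\varepsilon}.$$
Since $\rho/\ell_p\le C$ and $\ell_p^{-\varepsilon}\le e$, we also have $(\rho/\ell_p)^2\le C(\rho/\ell_p)^\varepsilon\le C\rho^\varepsilon$. Therefore
$$\rho^2h_p^2=\rho^2\Big(\partial_p\eta+\frac{\varepsilon}{\ell_p}\Big)^2\le C\rho^2+C\varepsilon^2\rho^\varepsilon\le C\,\Phi'' . \tag{8}$$

*The maximum.* For small $\varepsilon$, the function $G=h\,u_{pp}e^{\Phi}$ has a positive maximum on $D$, at an interior point. There (5) gives
$$\Phi''u_{pp}\le\frac Ch+\frac{h_p^2}{h^2u_{pp}} .$$
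Put $M=h\rho\,u_{pp}$ and multiply by $\rho^2h^2u_{pp}$. By (8) and $\rho\le\Phi''$,
$$\Phi''M^2\le C\rho M+\rho^2h_p^2\le C\,\Phi''\,(M+1).$$
Hence $M\le C$ at the maximum point, and so $h\rho\,u_{pp}\le G\le C$ on all of $D$. At each point of $K\cap P^\circ$ we have $h\to1$ as $\varepsilon\to0$, and the claim follows. ∎

## 6. Smoothness in a vertex chart

Keep the coordinates of Section 5. For $z\in(\mathbb C^*)^n$, put $x_i=\log|z_i|^2$ and $\Psi(z)=\psi(x)$.

**Proposition 8.** *$\Psi$ extends to a smooth strictly plurisubharmonic function on $\mathbb C^n$.*

*Proof.* The complex Hessian of $\Psi$ is $H=\big(\varphi_{ij}/(z_i\bar z_j)\big)$. Hence
$$\operatorname{tr}H^{-1}=\sum_pe^{u_p}u_{pp},\qquad \det H=e^{\xi\cdot y-\Psi},\qquad y_i=\operatorname{Re}(z_i\Psi_{z_i})-1. \tag{9}$$
Fix a polydisc $U$ centred at $0$, and let $Z=\{z_1\cdots z_n=0\}$. By Lemma 6(b) and Proposition 7, the functions $\Psi$, $\det H$ and $\operatorname{tr}H^{-1}$ are bounded on $U\setminus Z$. So there is a constant $\Lambda$ with
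$$\Lambda^{-1}I\le H\le\Lambda I\quad\text{on }U\setminus Z .$$

The bounded subharmonic functions $\Psi$ and $\Lambda|z|^2-\Psi$ extend subharmonically across the closed polar set $Z$. Thus the distribution $\Delta\Psi$ is a bounded function on $U$. It follows that $\Psi\in W^{2,q}_{\rm loc}(U)$ for all $q<\infty$. In particular $\Psi\in C^{1,\alpha}_{\rm loc}$, and $y$ is locally Hölder by (9).

Let $\mathcal A$ be the set of Hermitian matrices $A$ with $\det A=1$ and $\Lambda^{-2}I\le A\le\Lambda^2I$. By the arithmetic–geometric mean inequality, almost everywhere in $U$,
$$\min_{A\in\mathcal A}\tfrac1n\operatorname{tr}(AH)=(\det H)^{1/n}=e^{(\xi\cdot y-\Psi)/n}.$$
The minimum is attained at $A=(\det H)^{1/n}H^{-1}$. The left side is a concave, uniformly elliptic function of the real Hessian of $\Psi$. (A reduction of this kind appears in [W].) By (EK), $\Psi\in C^{2,\alpha}_{\rm loc}(U)$, and then $H\ge\Lambda^{-1}I$ on all of $U$. Schauder theory applied to (9) gives smoothness. ∎

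## 7. Proof of Theorem 1

**The soliton.** The variety $X$ is covered by the vertex charts $\mathbb C^n$ of Section 6, divided by finite subgroups of the torus in the orbifold case. On the open orbit put
$$\omega=\sqrt{-1}\,\partial\bar\partial\varphi,\qquad f=\xi\cdot y .$$
In each chart $\omega=\sqrt{-1}\,\partial\bar\partial\Psi$, because the $x_i$ are pluriharmonic. By Proposition 8 and (9), $\omega$ extends to a Kähler metric on $X$, and $y$ and $f$ extend smoothly. Applying $\sqrt{-1}\,\partial\bar\partial$ to $\log\det H=f-\Psi$ gives the soliton equation.

With $\theta_i=\arg z_i$, we have
$$\omega=\sum_i dy_i\wedge d\theta_i,\qquad g=\sum_{i,j}\varphi_{ij}\big(\tfrac12dx_i\,dx_j+2\,d\theta_i\,d\theta_j\big).$$
So $J\nabla f=\sum\xi_i\partial_{\theta_i}$, which is the holomorphic Killing field generated by $\xi$. In Riemannian terms, $\operatorname{Ric}+\nabla^2f=g$.

**Completeness.** For $\ell=1+\nu\cdot y\geq 0$ on $P$, Proposition 5 gives
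$$|\nabla\ell|_g^2=2\varphi_{\nu\nu}\le2\ell. \tag{10}$$
So each $\sqrt{1+\ell_j}$ is Lipschitz on $X$. As the $\nu_j$ span $\mathbb R^n$, the map $y$ sends any open metric ball into a compact subset of $P$.

That subset is a finite union of compact subsets of the sets $P_v$. Over each of them, the coordinates $|z_i|^2=e^{u_i}$ of the corresponding chart are bounded, by Lemma 6(a). Since the open orbit is dense, the ball is relatively compact in $X$. Hence $g$ is complete.

**Volume growth.** If $\gamma=0$, then $X$ is compact and there is nothing to prove. Otherwise return to the original lattice coordinates. Let $W=\operatorname{span}\Gamma$, and let $P'$ be the projection of $P$ to $W^\perp$, a compact convex body.

Choose $y_*\in\Gamma$ so deep in the cone that $y_*\pm\operatorname{pr}_WQ\subset\Gamma$. Then
$$P'\times(\Gamma+y_*)\ \subset\ P\ \subset\ P'\times(\Gamma-y_*).$$
The volume form is $dy\,d\theta$, and $\xi$ is bounded on $P'$. Therefore
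$$\operatorname{Vol}\{f\le t\}=V t^\gamma+O(t^{\gamma-1}),\qquad V=(2\pi)^n\,|P'|\;\big|\Gamma\cap\{\xi\cdot y\le1\}\big|>0, \tag{11}$$
where the two volumes are taken in $W^\perp$ and $W$.

Put $r=d(o,\cdot)$. Cao and Zhou [CZ, Theorem 1.1] proved that $f=r^2/2+O(r)$ at infinity on every complete noncompact manifold with $\operatorname{Ric}+\nabla^2f=g$. For smooth $X$, (11) thus gives
$$\operatorname{Vol}B(o,r)=2^{-\gamma}V\,r^{2\gamma}+O(r^{2\gamma-1}).$$

For an orbifold it suffices to show $f\asymp r^2$ at infinity, and we recall the standard argument. By (10), with $\nu$ a small positive multiple of $\xi$, the function $\sqrt{f+C}$ is Lipschitz. This gives the upper bound.

For the lower bound we may take $o$ regular. A minimizing geodesic from $o$ to a regular point stays in the regular set [Bo]. Parametrize it by arclength on $[0,r]$, so that $\operatorname{Ric}=1-f''$ in its direction. For $2\le s\le r$, the second variation formula with $\chi(t)=\min(t,1,s-t)$ gives $\int_0^s\chi^2(1-f'')\,dt\le 2(2n-1)$. Integrating by parts,
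$$2\int_0^1t\,f'(s-t)\,dt\ge s-C .$$
Integration over $s\in[2,r]$ gives $\max_{[r-1,r]}f\ge r^2/2-Cr$. Since $\sqrt{f+C}$ is Lipschitz and regular points are dense, $f\ge cr^2$ for large $r$. ∎

## 8. Proof of Theorem 2

Lemma 3 gives a solution $u$. The Legendre transform of any other solution is a finite convex function with the same moment measure. By (MM) it is a translate of $\varphi$, which proves uniqueness.

The boundary conditions are the usual restatement of Proposition 8. By Whitney's theorem [Wh], a smooth function that is even in each variable is a smooth function of their squares. So $\Psi=F(s)$, with $s_i=|z_i|^2$ and $F\in C^\infty(\mathbb R^n)$.

Define $T(s)=(s_iF_i(s)-1)_{i\le n}$. On the open orthant, $T$ is the diffeomorphism $s\mapsto y$ onto $P^\circ$. On the closed orthant we have $\det DT=\det H>0$. We also have $F_i>0$ there, because $\partial_i(s_iF_i)=H_{ii}>0$.

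By Lemma 6(a) and compactness, each $y_0\in P_v$ equals $T(s_0)$ for some $s_0$ in the closed orthant. Since $F_i>0$ near $s_0$, the smooth local inverse of $T$ sends points of $P^\circ$ into the open orthant. It therefore extends $y\mapsto s$ smoothly across $y_0$. Now $u=\sum_{i\le n}\ell_i\log s_i-F$, so
$$u-\sum_{i\le n}\ell_i\log\ell_i=-F(s)-\sum_{i\le n}\ell_i\log F_i(s)$$
extends smoothly near $y_0$. The terms $\ell_j\log\ell_j$ with $j>n$ are smooth there too. A partition of unity extends $u-\sum_j\ell_j\log\ell_j$ to a neighbourhood of $P$.

Finally, $u-\frac1d\sum_j\ell_j\log\ell_j$ is convex by (6). The function $\sum_j\ell_j\log\ell_j$ has positive definite Hessian on the relative interior of each face, so $u$ does as well. ∎
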